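\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bR{\mathbb R}
\newcommand\Nne{\mathcal N_{\mathrm{ne}}}
\newcommand\fa{\mathfrak a}
\newcommand\bmu{\boldsymbol\mu}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Imm{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{From Harmonic Norms to Harmonic Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
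\maketitle

\begin{abstract}
Haiden, Katzarkov, Kontsevich, and Pandit proved a non-Archimedean analogue of King's theorem on harmonic metrics for quiver representations. They conjectured an extension in which a single norm is replaced by a path of norms tracing out a spectral network in the plane. We prove both the existence and the uniqueness part of this conjecture, for every quiver and every complete non-Archimedean field. Paths are understood to have continuous velocity, without which uniqueness fails. The resulting correspondence is functorial and isometric.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: From King's theorem to spectral networks}

By a theorem of King~\cite{King}, a complex representation of a quiver is polystable exactly when it has a Hermitian metric solving a moment map equation. Haiden, Katzarkov, Kontsevich, and Pandit found its counterpart over a non-Archimedean field $K$ \cite[Theorem 6.23]{HKKP}: polystable representations have harmonic norms, and representations with harmonic norms are semistable. They assume that $K$ is spherically complete, and Ben-Bassat~\cite{BB} has since shown that completeness is enough. The theorem has a second form \cite[Proposition 7.4]{HKKP}, in which the arrows are required to be non-expansive. There a norm is called harmonic if its reduction over the residue field is semistable.

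These results concern a single norm. The next case, proposed in \cite[Section 7]{HKKP}, is that of a family of non-expansive norms $c(t)$, $t\in\bR$. Given an area form on the plane, the velocities of such a family sweep out a graph whose edges are labeled by representations over the residue field. The path is \textit{harmonic} if the labels are semistable and each edge is straight, with direction prescribed by the central charge of its label. A harmonic norm corresponds to a graph consisting of one line. In general, semistability is replaced by a pair of filtrations, one for each end of the path, whose subquotients are semistable of increasing phase. Conjecture 7.10 of \cite{HKKP} asserts that harmonic paths are classified by these filtrations together with harmonic norms on their subquotients.

\subsection{Main results}

Fix a complete non-Archimedean field $K$, a finite quiver $Q$, and central charges $z_i$, $i\in Q_0$, with $\Imm z_i>0$. The valuation may be trivial and $Q$ may have oriented cycles. As in \cite{HKKP}, fix a smooth area form $\omega=f(x,t)\,dx\wedge dt$, $f>0$, for which strips between parallel lines have finite area and sectors have infinite area. Harmonic paths and their asymptotics are defined in Section~\ref{sec:paths}.

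\begin{theorem}\label{thm:main}
Let $E$ be a non-expansive representation of $Q$ over $K$. Given two ascending-phase filtrations of $E$ and a harmonic norm on each of their subquotients, there is exactly one harmonic path in $\Nne(E)$ with these asymptotics as $t\to\pm\infty$. The number of apartments needed to cover the path is bounded in terms of the dimension vector of $E$.
\end{theorem}

This proves \cite[Conjecture 7.10]{HKKP}, with one point of interpretation. We require the velocity of the path to be continuous when it passes from one apartment to the next. This is not spelled out in \cite[Definition 7.8]{HKKP}, but without it the conjecture fails already for the quiver with one vertex and no arrows (Example~\ref{ex:fold}).

Uniqueness follows from a stronger statement.

\begin{theorem}\label{thm:max}
Let $c$ and $c'$ be harmonic paths on $E$ and $E'$, and let $\varphi\colon E\to E'$ be a morphism of representations. If $\varphi$ preserves both asymptotic filtrations, then
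\[
\sup_{t\in\bR}\|\varphi\|_{c(t),c'(t)}=\max_{\pm,\,\mu}\|\varphi^\pm_{[\mu]}\|,
\]
where $\varphi^\pm_{[\mu]}$ are the induced maps of subquotients, measured with the asymptotic norms. Otherwise the supremum is infinite.
\end{theorem}

Thus the correspondence is an equivalence of categories, with non-expansive maps as morphisms on both sides. For fixed filtrations it is an isometry for the supremum distance.

Since semistable non-expansive representations have harmonic norms, a pair of filtrations of $E$ comes from a harmonic path if and only if both are ascending-phase filtrations. For trivial filtrations this is the non-expansive form of the harmonic norm theorem. For the $A_2$ quiver, Theorem~\ref{thm:main} provides the map from triples of norms on $K^n$ to the honeycombs of Knutson--Tao~\cite{KT} which was predicted in \cite[Section 7.3]{HKKP}. We do not treat the variants for modular lattices and general coefficient categories suggested in \cite[Section 7.2]{HKKP}.

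\subsection{Related work}

The conjecture is checked in \cite[Example 7.12]{HKKP} for the quiver with one vertex and no arrows. The idea of attacking it by minimizing an action is also due to the authors of that paper.

Haiden, Katzarkov, and Simpson~\cite{HKS} define spectral networks as objects of a Fukaya category with coefficients. They prove that the support of a spectral network representative is unique, and construct representatives in examples with $A_2$ coefficients. Our proof of Theorem~\ref{thm:max} uses the same algebraic input as their uniqueness theorem, namely strictness of maps between ascending-phase filtrations.

To work over fields which are not spherically complete we use two tools found in \cite{BB}: a version of Langton's argument~\cite{Langton} for arrows with prescribed bounds, and the expression of singular values through volumes of auxiliary norms. We include proofs of both. For discrete valuations, volume minimization on buildings was studied by Hirai~\cite{Hirai}.

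\subsection{Contents of the paper}

Section~\ref{sec:paths} contains the definitions and the proof of Theorem~\ref{thm:max} by a maximum principle. Section~\ref{sec:compact} provides a substitute for local compactness of the space of norms. In Section~\ref{sec:chains} we discretize time. The action then has the same shape as the potential behind \cite[Theorem 6.23]{HKKP}, on a quiver with one layer for each time step. The main new observation is that the velocities of a minimizer define a \textit{decreasing} sequence of polygons taken from a finite set (Proposition~\ref{prop:mono}). A minimizer therefore follows straight lines except at a bounded number of times, however fine the discretization. In Section~\ref{sec:limit} we show that these times do not escape to infinity and pass to the limit.

\subsection{Conventions, notation, and terminology}

\begin{itemize}
\item Representations $(E,\rho)$ are finite-dimensional. Subspaces and bases are compatible with $E=\bigoplus_iE_i$, and this sum is orthogonal for all norms.

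\item We write $Z(E)=\sum_i z_i\dim E_i=-\deg E+\sqrt{-1}\rk E$ and use the slope $\deg/\rk$ in place of the phase. The \textit{slope} of a line in the plane is $dx/dt$, so a line of direction $\overline{Z(E)}$ has the same slope as $E$. An \textit{ascending-phase filtration} is a finite increasing filtration by subrepresentations $E_{\le\mu}$ such that $E_{[\mu]}\coloneqq E_{\le\mu}/E_{<\mu}$ is zero or semistable of slope $\mu$.

\item As in \cite[Section 7]{HKKP}, all norms are diagonalizable. We write them logarithmically, $c(v)=\log\|v\|$, and put $d(c,c')=\sup_{v\ne0}|c(v)-c'(v)|$. Operator norms are written multiplicatively. Any two norms have a common orthogonal basis, and any norm has an orthogonal basis adapted to a given flag; see \cite[Section 1]{BE} and \cite[Section 2]{BB}. \textit{Geodesics} are linear interpolations of the numbers $c(e)$ in a common orthogonal basis.

\item The \textit{reduction} $\gr(E,c)=\bigoplus_{\alpha\in\bR}\{c\le\alpha\}/\{c<\alpha\}$ is a graded module over $\gr K$. A basis is orthogonal iff its leading terms form a basis of $\gr(E,c)$. Subobjects of reductions are graded. Keeping one degree in each coset of the value group gives the reduction of \cite{HKKP}, with the same notion of semistability.

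\item $\Nne(E)$ is the set of norms for which all $\rho(a)$ are non-expansive. In an orthogonal basis this means
\begin{equation}\label{eq:ne}
\log|\rho(a)_{e'e}|+c(e')-c(e)\le0\qquad\text{for all }a,e,e',
\end{equation}
and the entry from $e$ to $e'$ survives in the reduction iff equality holds. We call $E$ \textit{non-expansive} if $\Nne(E)\neq\emptyset$, and $c\in\Nne(E)$ \textit{harmonic} if $\gr(E,c)$ is semistable.
\end{itemize}

\section{Harmonic paths}\label{sec:paths}

In this section we recall harmonic paths and their asymptotics, and prove Theorem~\ref{thm:max}. Put
\[
\lambda(x,t)\coloneqq\int_0^xf(\xi,t)\,d\xi,\qquad A_\mu(t)\coloneqq\int_0^t\lambda(\mu s,s)\,ds.
\]

\subsection{Definition and asymptotics}

\begin{definition}\label{def:path}
A map $c\colon\bR\to\Nne(E)$ is a \textbf{harmonic path} if $\bR$ can be divided into finitely many closed intervals $I$, each equipped with a basis of $E$ orthogonal for all $c(t)$, $t\in I$, and with a line $x_e(t)=\mu_et+y_e$ for each basis vector $e$, so that the following hold.
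\begin{enumerate}[(H1)]
\item On $I$ we have $\frac{d}{dt}c(t)(e)=\lambda(x_e(t),t)$, and distinct lines do not meet over the interior of $I$.
\item For each of these lines $\ell$, the reduction of the diagonal block of $\rho$ on the span of $\{e\mid x_e=\ell\}$ is semistable, with the same slope as $\ell$. It is called the \textbf{label} of $\ell$.
\item For all $t,\xi\in\bR$ we have $\gr(E,c(t))=F_{\le\xi}\oplus G_{>\xi}$. Here $F_{\le\xi}$ is spanned by the leading terms of the $e$ with $x_e(t)\le\xi$ in the basis used just after $t$, and $G_{>\xi}$ by those with $x_e(t)>\xi$ in the basis used just before $t$.
\end{enumerate}
\end{definition}

On the span in (H2) the norm changes only by rescaling, so the label is independent of $t\in I$ up to a shift of grading. If $x_{e'}\ne x_e$, then the left side of \eqref{eq:ne} is strictly monotone on $I$. Hence the $e$ with $x_e\le\ell$ on $I$ span a subrepresentation of $\gr(E,c(t))$ whenever $t$ is not the right endpoint of $I$. The same holds for the $e$ with $x_e\geq\ell$ whenever $t$ is not the left endpoint. In the interior of $I$, the reduction is the direct sum of the labels.

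Conditions (H1) and (H2) are \cite[Definition 7.8]{HKKP} written in coordinates, after subdividing at the vertices of the graph. Condition (H3) is automatic in the interior of each interval. At the endpoints it says that the forward and backward velocities are opposite, which is the meaning of continuity of velocity in a building.

\begin{example}\label{ex:fold}
Let $Q$ be a single vertex, $z=\sqrt{-1}$, $E=K^2$, and $f=1/(1+x^2+t^2)$. The path with orthogonal basis $e_1,e_2$ and
\[
c(t)(e_1)=-c(t)(e_2)=\int_0^{|t|}\lambda(1,s)\,ds
\]
satisfies (H1) and (H2), and its support consists of the lines $x=\pm1$. It turns back at $t=0$, violating (H3). Its limits at $\pm\infty$ are the same norm, so it has the same asymptotics as a constant path.
\end{example}

Let $c$ be a harmonic path and $e$ a basis vector for its last interval. By the assumptions on $\omega$, the limit of $c(t)(e)-A_\mu(t)$ as $t\to+\infty$ is $-\infty$, finite, or $+\infty$ according as $\mu_e<\mu$, $\mu_e=\mu$, or $\mu_e>\mu$. Therefore
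\begin{equation}\label{eq:growth}
E^+_{\le\mu}\coloneqq\{v\in E\mid c(t)(v)-A_\mu(t)\text{ is bounded above as }t\to+\infty\}
\end{equation}
is spanned by the $e$ with $\mu_e\le\mu$. It is a subrepresentation because $c(t)$ is non-expansive.

For $t\gg0$, the norm induced by $c(t)$ on $E^+_{[\mu]}$ reduces to a sum of labels of slope $\mu$. So it is harmonic, and $E^+_{[\mu]}$ is semistable of slope $\mu$. After subtracting $A_\mu(t)$, this norm converges to a non-expansive norm $h^+_\mu$. The reduction of $h^+_\mu$ is block triangular with the labels on the diagonal, so $h^+_\mu$ is harmonic too. The same construction for $t\to-\infty$ gives $E^-_{\le\mu}$ and $h^-_\mu$. These data are the \textbf{asymptotics} of $c$, as in \cite[Section 7.2]{HKKP}.

\subsection{The maximum principle}

The first part of the next lemma is a case of \cite[Lemma 4.13]{HKS}.

\begin{lemma}\label{lem:rigid}
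Let $\varphi\colon E\to E'$ be a non-zero morphism which preserves given ascending-phase filtrations.
\begin{enumerate}[(1)]
\item Some $\varphi_{[\mu]}$ is non-zero. The same holds for morphisms of reductions.
\item If $c\in\Nne(E)$ and $c'\in\Nne(E')$ induce harmonic norms on all subquotients, then $\|\varphi\|=\max_\mu\|\varphi_{[\mu]}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\mu$ minimal with $\varphi(E_{\le\mu})\ne0$. If $\varphi_{[\mu]}=0$, we get a non-zero map from $E_{[\mu]}$ to $E'_{<\mu}$. This is impossible, since the target is an extension of semistable objects of smaller slope.

(2) Rescale $c'$ so that $\|\varphi\|=1$. The reductions of the two filtrations are ascending-phase filtrations, and $\gr\varphi\ne0$ preserves them. By (1), $\gr\varphi_{[\mu]}\ne0$ for some $\mu$.
\end{proof}

\begin{lemma}\label{lem:localmax}
In the setting of Theorem~\ref{thm:max}, let $\varphi\ne0$ and $g(t)\coloneqq\log\|\varphi\|_{c(t),c'(t)}$. If $g$ has a local maximum at $t_0$, then $g$ is constant near $t_0$.
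\end{lemma}

\begin{proof}
On each side of $t_0$, the function $g$ is the maximum of the functions
\[
g_{e'e}(t)=\log|\varphi_{e'e}|+c'(t)(e')-c(t)(e),\qquad \dot g_{e'e}(t)=\lambda(x_{e'}(t),t)-\lambda(x_e(t),t).
\]
Let $\bar\varphi\colon V\to V'$ be the leading term of $\varphi$ at $t_0$, a non-zero homogeneous morphism between the reductions. Its non-zero entries are those with $g_{e'e}(t_0)=g(t_0)$. For such an entry, local maximality gives $x_{e'}\le x_e$ just after $t_0$ in the right-hand bases, and $x_{e'}\ge x_e$ just before $t_0$ in the left-hand bases. So $\bar\varphi$ preserves both $F$ and $G$.

By (H3), $V$ is the direct sum of the subobjects $F_{\le\xi}\cap G_{\ge\xi}\cong F_{\le\xi}/F_{<\xi}$, and likewise for $V'$. Hence $\bar\varphi$ induces a non-zero map $F_{\le\xi}/F_{<\xi}\to F'_{\le\xi}/F'_{<\xi}$ for some $\xi$. Ordering the lines which leave the point $(\xi,t_0)$ by slope gives ascending-phase filtrations of source and target, with the labels as subquotients. By the inequalities above, the map preserves them.

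Lemma~\ref{lem:rigid}(1) now gives a non-zero entry of $\bar\varphi$ with $x_{e'}=x_e$. For this entry $g_{e'e}$ is constant, so $g\ge g(t_0)$ just after $t_0$. The same argument with $G$ applies before $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We may assume $\varphi\neq0$. If $g$ is bounded above, then $\varphi$ preserves the filtrations by \eqref{eq:growth}. If $\varphi$ preserves them, then Lemma~\ref{lem:rigid}(2) applies for $|t|\gg0$ and shows that $g(t)\to\log\max_\mu\|\varphi^\pm_{[\mu]}\|$ as $t\to\pm\infty$. Suppose $\sup g$ exceeds both limits. Then it is attained on a non-empty compact set, which is open by Lemma~\ref{lem:localmax}. This is a contradiction.
\end{proof}

Applying Theorem~\ref{thm:max} to the identity map in both directions proves the uniqueness statement of Theorem~\ref{thm:main}. The rest of the paper is devoted to existence.

\section{Compactness in spaces of norms}\label{sec:compact}

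A bounded sequence of norms need not have a convergent subsequence. We show that limits of its numerical invariants can nevertheless be realized by diagonalizable norms over $K$, in the sense of Corollary~\ref{cor:compact}.

\subsection{Volumes}

In this subsection $(M,\rho)$ is a representation over $K$ of an arbitrary finite quiver, and a number $\beta_a\in\bR$ is given for each arrow. A norm $c$ is \textbf{admissible} if $c(\rho(a)v)\le c(v)+\beta_a$ for all $a,v$. This is \eqref{eq:ne} with $\beta_a$ on the right side, so the condition is preserved along geodesics. The reduction of an admissible norm is a representation in which $a$ acts with degree $\beta_a$.

Let $\vol_i(c)$ be the logarithm of the norm of a fixed generator of $\det M_i$. It is increasing in $c$ and affine along geodesics. For real numbers $\theta_i$ put $\theta(M)=\sum\theta_i\dim M_i$ and $\vol_\theta=\sum\theta_i\vol_i$. The following is essentially contained in \cite{BB}.

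\begin{lemma}\label{lem:langton}
Suppose $\theta(M)=0$.
\begin{enumerate}[(1)]
\item An admissible norm $c$ minimizes $\vol_\theta$ among admissible norms iff $\theta(W)\le0$ for all subrepresentations $W\subseteq\gr(M,c)$.
\item If admissible norms exist and $\theta\le0$ on all subrepresentations of $M$, then the minimum is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $W$, take an orthogonal basis containing lifts of a basis of $W$, and lower $c$ by $\varepsilon$ on these lifts. For small $\varepsilon>0$ the norm stays admissible, and $\vol_\theta$ changes by $-\varepsilon\theta(W)$. Conversely, let $c'$ be admissible and take a common orthogonal basis. The $e$ with $c'(e)-c(e)\le\alpha$ span a subrepresentation $W_\alpha$ of $\gr(M,c)$, and $\vol_\theta(c')-\vol_\theta(c)=-\int_\bR\theta(W_\alpha)\,d\alpha$.

(2) For admissible $c$, let $U$ be the largest subrepresentation of $V=\gr(M,c)$ on which $\theta$ takes its maximum. The pair $(\theta(U),\dim U)$ has finitely many possible values. Choose $c$ so that it is lexicographically minimal, and suppose $\theta(U)>0$. We have $\theta\ge0$ on quotients of $U$ and $\theta<0$ on non-zero subobjects of $V/U$. So there is no non-zero morphism $U\to V/U$ of any degree.

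Choose an orthogonal splitting $M=M'\oplus M''$ with $\gr M'=U$, and write $\rho$ in blocks. Put
\[
H=\bigoplus_i\Hom(M'_i,M''_i),\qquad H'=\bigoplus_{a\colon i\to j}\Hom(M'_i,M''_j),
\]
with the operator norms, multiplied by $\exp(-\beta_a)$ on the summand for $a$. Then $\|\rho_{21}\|<1$. If $X\in H$ has $\|X\|<1$, then replacing $M'$ by the graph of $X$ gives another such splitting. This does not change the reductions of the blocks, and it replaces $\rho_{21}$ by
\[
\psi(X)=\rho_{21}+DX-X\rho_{12}X,\qquad DX\coloneqq\rho_{22}X-X\rho_{11}.
\]
Since there are no morphisms $U\to V/U$, the map $D\colon H\to H'$ is an isometric embedding. Let $\pi$ be a left inverse whose kernel is an orthogonal complement of $D(H)$. The map $X\mapsto\pi(X\rho_{12}X-\rho_{21})$ is a contraction of the ball $\|X\|\le\|\rho_{21}\|$, and its fixed point satisfies $\pi\psi(X)=0$. Moreover $\psi(X)\ne0$, for otherwise the graph of $X$ would be a subrepresentation with $\theta>0$.

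In the new splitting, raise the norm on $M''$ by $-\log\|\psi(X)\|>0$. The result is admissible. Its reduction $V'$ has $V/U$ as a subobject, up to a shift of grading, with quotient $U$. This extension does not split, because $\psi(X)$ is orthogonal to $D(H)$. Every subrepresentation $W\subseteq V'$ has $\theta(W)\le\theta(U)$. If equality holds, then $W$ meets $V/U$ trivially, so it embeds in $U$, and the embedding is proper because the extension does not split. This contradicts the choice of $c$. Hence $\theta(U)=0$, and (1) applies.
\end{proof}

\begin{proposition}\label{prop:polytope}
Let $\mathcal A$ be the set of admissible norms with prescribed values at some of the vertices. If $\mathcal A$ is non-empty and bounded, then its image under $\vol=(\vol_i)_i$ is a compact convex polytope.
\end{proposition}

\begin{proof}
Add a vertex $*$ with $M_*=K$. For each prescribed norm $h$ choose an orthogonal basis, and for each basis vector $e$ add the arrows $1\mapsto e$ with bound $h(e)$ and $e^*\colon M_i\to K$ with bound $-h(e)$. The admissible norms on the enlarged representation $M^+$ are precisely the rescalings of the elements of $\mathcal A$, extended by $c(1)=0$.

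The representation $M^+$ is simple. Otherwise we could lower an admissible norm by arbitrarily large amounts on a proper non-zero subrepresentation, keeping it on an orthogonal complement, and $\mathcal A$ would be unbounded. Any $\theta$ extends to $*$ with $\theta(M^+)=0$. So by Lemma~\ref{lem:langton}(2), every $\vol_\theta$ attains its minimum on $\mathcal A$.

By Lemma~\ref{lem:langton}(1), whether $c$ is a minimizer depends only on the set of dimension vectors of subrepresentations of $\gr(M^+,c)$. Finitely many such sets occur; choose one norm $c_j$ for each. Then every linear function attains its minimum on the convex set $\vol(\mathcal A)$ at some $\vol(c_j)$. Hence $\vol(\mathcal A)$ is the convex hull of these points.
\end{proof}

\subsection{Relative position}

We return to a representation $E\neq0$ of $Q$, and put $R=\rk E$ and $w=\vol_{\deg}$. Let $\fa$ be the finite-dimensional space of step functions on $[0,R]$ which jump only at ranks of subspaces of $E$. Let $\fa^+$ be the cone of non-decreasing functions and $\langle x,y\rangle=\int_0^Rxy$.

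Given norms $c,c'$, order a common orthogonal basis so that $c'(e)-c(e)$ increases, and assign to the basis vectors consecutive intervals in $[0,R]$ of lengths $\rk Ke$. The \textbf{relative position} $\delta(c,c')\in\fa^+$ takes the value $c'(e)-c(e)$ on the interval of $e$. For $\delta=\delta(c,c')$ we have $\int_0^R\delta=\vol_{\rk}(c')-\vol_{\rk}(c)$ and
\begin{equation}\label{eq:hinge}
\int_0^R(\delta-\gamma)_+=\min\{\vol_{\rk}(b)-\vol_{\rk}(c)\mid b\ge c,\ b\ge c'-\gamma\}
\end{equation}
for $\gamma\in\bR$. The minimum is attained at the norm $b=\max(c,c'-\gamma)$.

For $\delta,\Lambda\in\fa^+$ write $\delta\preceq\Lambda$ if $\langle x,\delta\rangle\le\langle x,\Lambda\rangle$ for all $x\in\fa^+$. Equivalently, $\int_r^R\delta\le\int_r^R\Lambda$ for all $r$, with equality for $r=0$. By Karamata's inequality, this implies $\int\ell(\delta)\le\int\ell(\Lambda)$ for all convex $\ell$. It also implies $\|\delta\|_\infty\le\|\Lambda\|_\infty$.

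\begin{lemma}\label{lem:delta}
Let $x\in\fa^+$.
\begin{enumerate}[(1)]
\item $\delta(c,c')$ is Lipschitz in $(c,c')$, and $\langle x,\delta(c,c')\rangle$ is convex along geodesics.
\item $\delta(c,c'')\preceq\delta(c,c')+\delta(c',c'')$.
\item Suppose $\delta\preceq\Lambda$, that $x$ jumps wherever $\Lambda$ does, and $\langle x,\delta\rangle\ge\langle x,\Lambda\rangle$. Then $\delta=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $q$, let $\sigma_i(q)$ be the logarithm of the norm of the $q$-th exterior power of the identity $(E_i,c)\to(E_i,c')$, and interpolate linearly in $q$. In fixed orthogonal bases it is a maximum of affine functions, one for each minor (cf.\ \cite[Lemma 6.16]{HKKP}). It is convex and Lipschitz in $(c,c')$, and subadditive under composition. These properties pass to
\[
\int_r^R\delta(c,c')=\max\Big\{\sum_i\sigma_i(q_i)\Imm z_i\ \Big|\ 0\le q_i\le\dim E_i,\ \sum_iq_i\Imm z_i=R-r\Big\}.
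\]
For $r=0$ this integral is affine and additive. This proves (1) and (2).

In (3), the function $g(r)=\int_r^R(\Lambda-\delta)$ is non-negative and vanishes at $0$, at $R$, and at the jumps of $x$. Between consecutive such points $\Lambda$ is constant, so $g$ is convex there. Hence $g=0$.
\end{proof}

A \textbf{chain} is a sequence $c_0,\ldots,c_N$ in $\Nne(E)$. Its $k$-th \textbf{step} is the pair $(c_{k-1},c_k)$, and we write $\delta_k=\delta(c_{k-1},c_k)$.

\begin{corollary}\label{cor:compact}
Let $c^n$ be a sequence of chains with the same length and endpoints. Suppose that $w(c^n_k)\to w_k$ and $\delta^n_k\preceq\Lambda_k^n$ with $\Lambda^n_k\to\Lambda_k$. Then there is a chain $c$ with these endpoints such that $w(c_k)=w_k$ and $\delta_k\preceq\Lambda_k$ for all $k$.
\end{corollary}

\begin{proof}
Consider tuples consisting of a chain with the given endpoints and, for each $k$ and each value $\gamma$ of $\Lambda_k$, a norm $b_{k,\gamma}\ge\max(c_{k-1},c_k-\gamma)$. Require also that all norms lie within distance $C$ of $c_0$. These are admissibility conditions for a representation of a larger quiver, whose new arrows are identity maps.

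For $C$ large, each $c^n$ gives such a tuple with $b_{k,\gamma}$ equal to the maximum. By Proposition~\ref{prop:polytope}, a subsequence of their volume vectors converges to the volume vector of some tuple. The chain $c$ in that tuple has $w(c_k)=w_k$ and $\int\delta_k=\int\Lambda_k$. By \eqref{eq:hinge} it also has $\int(\delta_k-\gamma)_+\le\int(\Lambda_k-\gamma)_+$ for every value $\gamma$ of $\Lambda_k$. Taking $\gamma=\Lambda_k(r)$, we obtain
\[
\int_r^R(\delta_k-\gamma)\le\int_0^R(\delta_k-\gamma)_+\le\int_0^R(\Lambda_k-\gamma)_+=\int_r^R(\Lambda_k-\gamma).\qedhere
\]
\end{proof}

\section{Chains of norms}\label{sec:chains}

We now solve the problem in discrete time and describe the solutions.

Let $c,c'\in\Nne(E)$ and take a common orthogonal basis. By \eqref{eq:ne}, the $e$ with $c'(e)-c(e)\le\alpha$ span a subrepresentation $F_{\le\alpha}\subseteq\gr(E,c)$, and those with $c'(e)-c(e)\ge\alpha$ span a subrepresentation $G_{\ge\alpha}\subseteq\gr(E,c')$. These are the singular value filtrations of the identity map \cite[Definition 6.14]{HKKP}, so they do not depend on the basis. Up to shifts of grading they have the same subquotients, which we call the \textbf{labels} of the pair.

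The \textbf{polygon} $P=P(c,c')$ is the function on $[0,R]$ which interpolates linearly between the points $(\rk F_{\le\alpha},\deg F_{\le\alpha})$. It belongs to a finite set whose size is bounded in terms of the dimension vector of $E$. Its derivative $P'\in\fa$ lists the slopes of the labels, and
\begin{equation}\label{eq:w}
w(c')-w(c)=\langle P',\delta(c,c')\rangle.
\end{equation}
For a chain we write $P_k=P(c_{k-1},c_k)$.

\subsection{Calibrated chains}

Given times $s_1\le\cdots\le s_N$ and $x_1,\ldots,x_N\in\fa^+$, consider the functional on chains
\begin{equation}\label{eq:J}
J(c)\coloneqq\sum_k\Big(\langle x_k,\delta_k\rangle-s_k\big(w(c_k)-w(c_{k-1})\big)\Big)=\sum_k\langle x_k-s_kP_k',\delta_k\rangle .
\end{equation}
The values of $x_k$ will be the positions at which the network crosses the line $t=s_k$.

\begin{definition}
A chain is \textbf{calibrated} by $(x_k,s_k)_k$ if it minimizes $J$ among chains with the same endpoints, and each $x_k$ jumps only where $\delta_k$ does.
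\end{definition}

\begin{proposition}\label{prop:discrete}
Let $s_1<\cdots<s_N$, and let $\lambda_1,\ldots,\lambda_N$ be increasing homeomorphisms of $\bR$. Any $c_0,c_N\in\Nne(E)$ are joined by a chain which is calibrated by $(x_k,s_k)_k$, where $\lambda_k(x_k)=\delta_k$.
\end{proposition}

\begin{proof}
Let $\ell_k$ be a primitive of $\lambda_k^{-1}$. It is convex, $C^1$, and grows faster than linearly in both directions. On chains with the given endpoints consider the action
\[
S(c)=\sum_k\Big(\int_0^R\ell_k(\delta_k)-s_k\big(w(c_k)-w(c_{k-1})\big)\Big).
\]
By \eqref{eq:w}, the $\delta_k$ stay bounded along a minimizing sequence. Pass to a subsequence on which all $\delta_k$ and $w(c_k)$ converge. Corollary~\ref{cor:compact} and Karamata's inequality then give a minimizer $c$. Put $x_k=\ell_k'(\delta_k)$.

Let $c'$ be another chain with the same endpoints, and let $c^\varepsilon$, $0\le\varepsilon\le1$, be the geodesic from $c$ to $c'$. By Lemma~\ref{lem:delta}(1),
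\[
0\le S(c^\varepsilon)-S(c)=J(c^\varepsilon)-J(c)+o(\varepsilon)\le\varepsilon\big(J(c')-J(c)\big)+o(\varepsilon).
\]
Hence $J(c)\le J(c')$.
\end{proof}

\subsection{Monotonicity of polygons}

Fix a calibrated chain and $0<k<N$. The reduction $V=\gr(E,c_k)$ carries the filtration $F$ from step $k+1$ and the filtration $G$ from step $k$. For a subrepresentation $W\subseteq V$ put
\[
x^{\mathrm{out}}(W)=\sum_\alpha\xi_\alpha\rk\frac{W\cap F_{\le\alpha}}{W\cap F_{<\alpha}},
\]
where $\xi_\alpha$ is the value of $x_{k+1}$ on the interval where $\delta_{k+1}=\alpha$. Define $x^{\mathrm{in}}(W)$ in the same way from $G$ and $x_k$. The next lemma is the analogue of the harmonicity condition in \cite[Section 6.3]{HKKP}.

\begin{lemma}\label{lem:EL}
We have $x^{\mathrm{out}}(W)-x^{\mathrm{in}}(W)\ge(s_{k+1}-s_k)\deg W$, with equality for $W=V$.
\end{lemma}

\begin{proof}
Take an orthogonal basis for $c_k$ containing lifts of a basis of $W$, and let $c^\varepsilon$ be obtained by lowering $c_k$ by $\varepsilon$ on these lifts. For small $\varepsilon>0$ it is non-expansive. Two such bases give the same $c^\varepsilon$ for small $\varepsilon$, because the reduction of the transition matrix preserves $W$.

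The basis can be chosen orthogonal for $c_{k+1}$ as well. Indeed, start with a common orthogonal basis, ordered as in the definition of $\delta_{k+1}$. Adding to $e$ a combination $v$ of earlier basis vectors with $c_k(v)\le c_k(e)$ is an isometry for both norms. By Gaussian elimination over $\gr K$, such operations produce lifts of a basis of $W$.

In this basis we see that replacing $c_k$ by $c^\varepsilon$ increases $\langle x_{k+1},\delta_{k+1}\rangle$ by $\varepsilon x^{\mathrm{out}}(W)$. Similarly, it decreases $\langle x_k,\delta_k\rangle$ by $\varepsilon x^{\mathrm{in}}(W)$, and it decreases $w(c_k)$ by $\varepsilon\deg W$. The inequality follows from minimality of $J$. For $W=V$ we may also take $\varepsilon<0$.
\end{proof}

\begin{proposition}\label{prop:mono}
In the situation above:
\begin{enumerate}[(1)]
\item If $s_k<s_{k+1}$, then
\[
P_{k+1}\le D_k\le P_k,\qquad\text{where }D_k(r)\coloneqq\int_0^r\frac{x_{k+1}-x_k}{s_{k+1}-s_k}.
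\]
If $D_k=P_j$ with $j\in\{k,k+1\}$, then the labels of step $j$ are semistable.
\item If $s_k=s_{k+1}$ and $x_k=x_{k+1}$, then for each jump $r$ of $x_k$, the term of $F$ of rank $r$ and the term of $G$ of rank $R-r$ are complementary in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $F_{<\alpha}\subseteq W\subseteq F_{\le\alpha}$ and $r=\rk W$. Then $x^{\mathrm{out}}(W)=\int_0^rx_{k+1}$, while $x^{\mathrm{in}}(W)\ge\int_0^rx_k$ since $x_k$ is non-decreasing. Lemma~\ref{lem:EL} gives
\begin{equation}\label{eq:sub}
\deg W\le D_k(\rk W).
\end{equation}
In particular, $P_{k+1}\le D_k$ at the endpoints of each maximal interval on which $\delta_{k+1}$ is constant. On such an interval $P_{k+1}$ is affine, and $D_k$ is concave because $x_{k+1}$ is constant. So $P_{k+1}\le D_k$ everywhere. If equality holds, then \eqref{eq:sub} says that $F_{\le\alpha}/F_{<\alpha}$ is semistable.

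Now let $G_{>\alpha}\subseteq W\subseteq G_{\ge\alpha}$ and $r=\rk V/W$. Then $x^{\mathrm{in}}(W)=\int_r^Rx_k$ and $x^{\mathrm{out}}(W)\le\int_r^Rx_{k+1}$. Lemma~\ref{lem:EL} gives $D_k(R)=\deg V$ and then $D_k(r)\le\deg V/W$. Since $D_k$ is convex wherever $\delta_k$ is constant, $D_k\le P_k$. If equality holds, then no quotient of a label of step $k$ has smaller slope than the label.

(2) If the intersection $W$ of the two terms were non-zero, we would have $x^{\mathrm{out}}(W)<x^{\mathrm{in}}(W)$, contrary to Lemma~\ref{lem:EL}. So their sum is direct and has rank $R$.
\end{proof}

\section{Passing to the continuum limit}\label{sec:limit}

Fix filtrations $E^\pm_{\le\mu}$ and harmonic norms $h^\pm_\mu$ as in Theorem~\ref{thm:main}. We first turn them into endpoints for chains, and then construct the path. The substitution $(x,t,r)\mapsto(-x,-t,R-r)$ reverses chains, exchanges the two ends, and preserves the hypotheses on $\omega$. Arguments about a single end are therefore given only for $t\to+\infty$.

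\subsection{Boundary conditions}

Divide $[0,R]$ into blocks of lengths $\rk E^+_{[\mu]}$, in order of increasing $\mu$. Let $\bmu^+\in\fa$ take the value $\mu$ on the block of $\mu$. Define $\bmu^-$ in the same way from $E^-$, with the blocks in order of decreasing $\mu$. Put $P^\pm(r)=\int_0^r\bmu^\pm$, so that $P^+$ is convex and $P^-$ is concave.

Choose vector space splittings $E\cong\bigoplus_\mu E^\pm_{[\mu]}$. For real numbers $u=(u_\mu)$, regarded also as a function constant on the blocks, put
\[
b^\pm(u)\coloneqq\bigoplus_\mu\,(h^\pm_\mu+u_\mu).
\]
The maps $\rho(a)$ are block triangular. Hence there is a constant $C_0$ such that, if $u_{\mu'}-u_\mu\ge C_0$ for all $\mu<\mu'$, then $b^\pm(u)$ is non-expansive and its reduction is the direct sum of the reductions of the subquotients. We call such $u$ \textbf{spread}.

\begin{lemma}\label{lem:end}
Let $u$ be spread, $b=b^+(u)$, $c\in\Nne(E)$, and $\delta=\delta(c,b)$. Then $P(c,b)\ge P^+$. Suppose further that $\delta$ jumps wherever $\bmu^+$ does and that $w(b)-w(c)=\langle\bmu^+,\delta\rangle$. Then:
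\begin{enumerate}[(1)]
\item There is a common orthogonal basis for $c$ and $b$, ordered as in the definition of $\delta$, such that each $E^+_{\le\mu}$ is spanned by an initial segment.
\item If $u'$ is spread and $\delta+u'-u\in\fa^+$, then $\delta(c,b^+(u'))=\delta+u'-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V\coloneqq\gr(E,b)=\bigoplus_\mu V_\mu$ with $V_\mu$ semistable of slope $\mu$, so the $V_{>\mu}$ form the Harder--Narasimhan filtration. Thus every quotient satisfies $\deg V/W\ge P^+(\rk V/W)$, and equality at a corner of $P^+$ forces $W$ to be the corresponding $V_{>\mu}$. Applying this to the terms of $G$ and using convexity of $P^+$ gives $P\coloneqq P(c,b)\ge P^+$.

Summation by parts gives
\begin{equation}\label{eq:parts}
\langle\bmu^+-P',\delta\rangle=\sum_{0<r<R}\big(P(r)-P^+(r)\big)\big(\delta(r+)-\delta(r-)\big).
\end{equation}
Under the further hypotheses the left side vanishes, by \eqref{eq:w}. So $P=P^+$ at the corners of $P^+$.

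Take an ordered common orthogonal basis, and let $X_\mu$ be the span of the vectors whose intervals lie in the block of $\mu$. We have just shown that $\gr(X_{>\mu},b)=V_{>\mu}$. Hence $E=E^+_{\le\mu}\oplus X_{>\mu}$, orthogonally for $b$. Replace each basis vector $e\in X_\mu$ by its component in $E^+_{\le\mu}$. This adds to $e$ a vector $v\in X_{>\mu}$ with $b(v)\le b(e)$, and then also $c(v)\le c(e)$ because $\delta$ is non-decreasing. The change of basis is thus a unipotent isometry for both norms, which proves (1).

For (2), let $\tilde b$ be diagonal in the new basis, with $\tilde b(e)=b(e)+u'_\mu-u_\mu$ on the block of $\mu$. It satisfies \eqref{eq:ne}. For entries within a block this follows from the inequality for $b$. For entries from a later block to an earlier one it follows from the inequality for $c$, as $\delta+u'-u$ is non-decreasing. All other entries vanish. The norms $\tilde b$ and $b^+(u')$ induce the same harmonic norms on the subquotients, so they are equal by Lemma~\ref{lem:rigid}(2).
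\end{proof}

\subsection{Construction of the path}

Put $x^0(t)=t\bmu^\pm\in\fa^+$ for $\pm t\ge0$. This describes a network with one vertex at the origin. Let $u(t)=\int_0^t\lambda(x^0(s),s)\,ds$, which takes the value $A_\mu(t)$ on the block of $\mu$. Since sectors have infinite area, there is an integer $T_0>0$ such that $u(t)$ is spread for $|t|\ge T_0$, even after changing each of its values by at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only existence and the bound on the number of apartments remain to be shown. Below, $n$ is a large integer and $C$ denotes constants independent of $n$.

\medskip
\textbf{Step 1:} \textit{Discretization.}
Divide $[-n,n]$ into intervals of length $\eta$, where $1/\eta\ge n$ is an integer. We index the norms of a chain by the division points $\tau$, and its steps by the midpoints $s$. Put $\lambda_s(\xi)=\eta\,(\lambda(\xi,s)+\eta\xi)$. By uniform continuity we can choose $\eta$ so small that
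\begin{equation}\label{eq:riemann}
\Big|\sum_{s\in I}\lambda_s(g(s))-\int_I\lambda(g(t),t)\,dt\Big|\le\frac1n
\end{equation}
for all intervals $I\subseteq[-n,n]$ and all $n$-Lipschitz functions $g$ with $|g|\le n^2$.

Define $u^n(\tau)$ by $u^n(0)=0$ and increments $\lambda_s(x^0(s))$, so that $\|u^n(\tau)-u(\tau)\|_\infty\le1/n$. Write $b^n(\tau)=b^\pm(u^n(\tau))$ for $\pm\tau\ge T_0$. Proposition~\ref{prop:discrete} gives a chain $c^n$ from $b^n(-n)$ to $b^n(n)$ which is calibrated by $(x^n(s),s)_s$, with $\delta^n(s)=\lambda_s(x^n(s))$. Let $J^n$ be the corresponding functional \eqref{eq:J}.

By Proposition~\ref{prop:mono} and Lemma~\ref{lem:end}, the polygons $P^n(s)$ are non-increasing in $s$ and
\begin{equation}\label{eq:between}
P^+\le P^n(s)\le P^-.
\end{equation}
Along a run of steps with the same polygon $P$, the function $x^n(s)-sP'$ is constant. The difference quotients of $x^n$ lie in $\fa$ and have primitives between $P^+$ and $P^-$, so they are bounded. After linear interpolation, the $x^n$ are thus uniformly Lipschitz.

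\medskip
\textbf{Step 2:} \textit{An a priori bound.}
Put $M_n=\|x^n(0)\|_\infty$. By \eqref{eq:between} and summation by parts as in \eqref{eq:parts}, we have $\langle x^0(s)-sP^n(s)',\delta^n(s)\rangle\ge0$ for both signs of $s$. Hence
\[
J^n(c^n)\ge\sum_s\big\langle x^n(s)-x^0(s),\lambda_s(x^n(s))\big\rangle.
\]
Compare $c^n$ with the chain which equals $b^n(\tau)$ for $|\tau|\ge T_0$ and is stationary in between, except for one step next to $0$. That step contributes at most $C(1+M_n)$ to $J^n$. A step with $|s|>T_0$ contributes $\langle x^n(s)-x^0(s),\lambda_s(x^0(s))\rangle$. The sum of this last expression over $|s|<T_0$ is at most $C(1+M_n)$ in absolute value. Since $c^n$ minimizes $J^n$, we get
\begin{equation}\label{eq:apriori}
\sum_s\big\langle x^n(s)-x^0(s),\ \lambda_s(x^n(s))-\lambda_s(x^0(s))\big\rangle\le C(1+M_n).
\end{equation}
Each term on the left is the integral of a non-negative function of $r$.

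Suppose that $M_n\to\infty$ along a subsequence. We may assume that $x^n(0)=M_n$ on a fixed subinterval of $[0,R]$ on which all elements of $\fa$ are constant; the case of $-M_n$ is the same with signs reversed. Let $\mu$ be the value of $\bmu^+$ there, and fix $H>0$. For large $n$ and $0\le s\le H$ we have $x^n(s)-\mu s\ge M_n/2\ge s$ on this subinterval. Dividing \eqref{eq:apriori} by $M_n$ and letting $n\to\infty$ gives
\[
\int_0^H\big(\lambda(\mu t+t,t)-\lambda(\mu t,t)\big)\,dt\le C,
\]
with $C$ independent of $H$. This is impossible, since sectors have infinite area. So $M_n$ is bounded.

\medskip
\textbf{Step 3:} \textit{The limiting network.}
Pass to a subsequence such that $x^n(0)$ converges, the list of distinct polygons $P^n(s)$ is independent of $n$, and the times at which the polygon changes converge in $[-\infty,\infty]$. Then $x^n$ converges locally uniformly to a continuous map $x\colon\bR\to\fa^+$ with finitely many affine pieces. By \eqref{eq:apriori},
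\[
\int_\bR\big\langle x(t)-x^0(t),\ \lambda(x(t),t)-\lambda(x^0(t),t)\big\rangle\,dt<\infty .
\]
As sectors have infinite area, this forces $\dot x(t)=\bmu^\pm$ for $\pm t\gg0$. So $P^n(s)=P^+$ near some fixed time, for all large $n$. By monotonicity and \eqref{eq:between}, the polygon cannot change after that time. The same holds at the other end. Thus all the times of change have \textit{finite} limits.

Let $t_1<\cdots<t_m$ consist of these limits and two integers $t_1<0<t_m$ lying strictly outside them. The number $m$ is bounded in terms of the dimension vector of $E$. Put $I_1=(-\infty,t_1]$, $I_k=[t_{k-1},t_k]$ for $1<k\le m$, and $I_{m+1}=[t_m,\infty)$. On $I_k$ we have
\[
x(t)=y_k+t\,\Pi_k',
\]
where $\Pi_k$ is the polygon of $c^n$ on any given compact subset of the interior of $I_k$, for large $n$. In particular $\Pi_1=P^-$ and $\Pi_{m+1}=P^+$. For $T\ge T_0$ define
\begin{align*}
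\Lambda_1&=u(t_1)-u(-T)+\int_{I_1}\big(\lambda(x(t),t)-\lambda(x^0(t),t)\big)\,dt,\\
\Lambda_k&=\int_{I_k}\lambda(x(t),t)\,dt\qquad(1<k\le m),\\
\Lambda_{m+1}&=u(T)-u(t_m)+\int_{I_{m+1}}\big(\lambda(x(t),t)-\lambda(x^0(t),t)\big)\,dt.
\end{align*}
The integrals converge because strips have finite area.

The jump of $x(t)$ at a given $r$ is a non-negative affine function on $I_k$. So the set of jumps of $x(t)$ is constant in the interior of $I_k$, and on the unbounded intervals it contains the jumps of $\bmu^\pm$. For $T$ large, each $\Lambda_k$ lies in $\fa^+$ and has exactly this set of jumps. This is clear on bounded intervals and within the blocks of $\bmu^\pm$, and the jumps of $\Lambda_1$ and $\Lambda_{m+1}$ between blocks tend to $+\infty$ with $T$. Fix such a $T$, and put
\[
c_0=b^-(u(-T)),\qquad c_{m+1}=b^+(u(T)).
\]

\medskip
\textbf{Step 4:} \textit{There is a chain $c_0,\ldots,c_{m+1}$ with}
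\begin{equation}\label{eq:limitchain}
\delta_k\preceq\Lambda_k,\qquad w(c_k)-w(c_{k-1})=\langle\Pi_k',\Lambda_k\rangle.
\end{equation}
Choose division points $\tau_k^n\to t_k$ with $\tau^n_1=t_1$ and $\tau^n_m=t_m$. We apply Corollary~\ref{cor:compact} to the chains
\[
c_0,\ c^n(\tau^n_1),\ \ldots,\ c^n(\tau^n_m),\ c_{m+1}.
\]
For $1<k\le m$, let $\Lambda^n_k$ be the sum of the $\delta^n(s)$ between $\tau^n_{k-1}$ and $\tau^n_k$. It dominates the relative position of the $k$-th step by Lemma~\ref{lem:delta}(2), and it converges to $\Lambda_k$. In this range $\delta^n(s)=O(\eta)$, and $P^n(s)=\Pi_k$ outside intervals of total length tending to $0$. So by \eqref{eq:w} the increment of $w$ converges to $\langle\Pi_k',\Lambda_k\rangle$.

Now consider the last step. For $s>t_m$ we have $x^n(s)=y^n+s\bmu^+$ with $y^n\to y_{m+1}$. Put $\Sigma^n=\sum_{s>t_m}\delta^n(s)$. Then
\[
w(b^n(n))-w(c^n(t_m))=\langle\bmu^+,\Sigma^n\rangle.
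\]
Let $s_*$ be the last midpoint, and compare $c^n$ with the chain which stays at $c^n(t_m)$ from $t_m$ until the step $s_*$. Minimality of $J^n$ gives
\[
\langle x^n(s_*),\Sigma^n\rangle\le\big\langle x^n(s_*),\delta(c^n(t_m),b^n(n))\big\rangle.
\]
Since $x^n(s_*)=x^n(s)+(s_*-s)\bmu^+$, the functions $x^n(s_*)$ and $\Sigma^n$ have the same jumps, and these include the jumps of $\bmu^+$. Lemma~\ref{lem:delta}(2),(3) shows that $\delta(c^n(t_m),b^n(n))=\Sigma^n$.

By \eqref{eq:riemann} and dominated convergence on strips,
\[
\Lambda^n_{m+1}\coloneqq\Sigma^n-u^n(n)+u(T)\longrightarrow\Lambda_{m+1}.
\]
The function $\Lambda^n_{m+1}$ is non-decreasing within each block, and its jumps between blocks have positive limits. So Lemma~\ref{lem:end}(2) gives $\delta(c^n(t_m),c_{m+1})=\Lambda^n_{m+1}$ for large $n$. The corresponding increment of $w$ is $\langle\bmu^+,\Lambda^n_{m+1}\rangle$. The first step is symmetric, and Corollary~\ref{cor:compact} yields \eqref{eq:limitchain}.

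\medskip
\textbf{Step 5:} \textit{This chain has $\delta_k=\Lambda_k$, and it is calibrated by $(x(s_k),s_k)_k$ for every choice of $s_k\in I_k$.}
Let $J$ be the functional for such a choice. We claim that every chain $c'$ of length $m+1$ from $c_0$ to $c_{m+1}$ satisfies
\begin{equation}\label{eq:lower}
J(c')\ge\sum_k\langle y_k,\Lambda_k\rangle.
\end{equation}
By continuity we may assume that each $s_k$ is interior to $I_k$. Form a competitor for $c^n$ as follows. Its first step goes from $b^n(-n)$ to $c_0$, and its last step from $c_{m+1}$ to $b^n(n)$. It moves from $c'_{k-1}$ to $c'_k$ at a midpoint closest to $s_k$, and is otherwise stationary.

The last step contributes $\langle y^n,u^n(n)-u(T)\rangle$ to $J^n$, while the steps of $c^n$ after $t_m$ contribute $\langle y^n,\Sigma^n\rangle$. The difference is $\langle y^n,\Lambda^n_{m+1}\rangle$, which converges to $\langle y_{m+1},\Lambda_{m+1}\rangle$. The other end is symmetric. The steps of $c^n$ between $\tau^n_{k-1}$ and $\tau^n_k$ contribute $\langle y_k,\Lambda_k\rangle+o(1)$, by the second formula in \eqref{eq:J}. The remaining steps of the competitor contribute $J(c')+o(1)$. So \eqref{eq:lower} follows from minimality of $c^n$.

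For our chain, \eqref{eq:limitchain} gives
\[
J(c)=\sum_k\langle y_k,\Lambda_k\rangle-\sum_k\langle x(s_k),\Lambda_k-\delta_k\rangle,
\]
and each term of the last sum is non-negative. By \eqref{eq:lower} these terms vanish and $c$ minimizes $J$. Taking the $s_k$ interior and applying Lemma~\ref{lem:delta}(3), we find $\delta_k=\Lambda_k$. For any $s_k\in I_k$, the function $x(s_k)$ jumps only where $\Lambda_k$ does, so $c$ is calibrated.

\medskip
\textbf{Step 6:} \textit{The labels.}
We apply Proposition~\ref{prop:mono} at $c_k$, $1\le k\le m$, with different choices of times. For $s_k=t_k<s_{k+1}$ we have $D_k=\Pi_{k+1}$, so $P_{k+1}\le\Pi_{k+1}$. For $s_k<t_k=s_{k+1}$ we have $D_k=\Pi_k$, so $\Pi_k\le P_k$. Lemma~\ref{lem:end} supplies the two missing inequalities $P_{m+1}\ge\Pi_{m+1}$ and $P_1\le\Pi_1$. Hence $P_k=\Pi_k$ for all $k$. By the equality case of the proposition, all labels are semistable, and their slopes are given by $\Pi_k'=\dot x|_{I_k}$.

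Finally, take $s_k=t_k=s_{k+1}$. Proposition~\ref{prop:mono}(2) shows that the two filtrations of $\gr(E,c_k)$ are complementary at every jump of $x(t_k)$.

\medskip
\textbf{Step 7:} \textit{Interpolation.}
For each $k$ choose an ordered common orthogonal basis for $c_{k-1}$ and $c_k$. For the first and last step take the basis of Lemma~\ref{lem:end}(1), whose hypotheses hold by \eqref{eq:limitchain} and Step~5. For $t\in I_k$, let $x_e(t)$ be the value of $x(t)$ on the interval assigned to $e$. Let $c(t)$ be diagonal in this basis, with $\frac d{dt}c(t)(e)=\lambda(x_e(t),t)$ and $c(t_j)=c_j$ at the finite endpoints $t_j$ of $I_k$. On bounded intervals this is consistent because $\delta_k=\Lambda_k$.

Each difference $c(t)(e')-c(t)(e)$ is monotone on $I_k$. On a bounded interval, \eqref{eq:ne} therefore holds because it holds at both endpoints. On $I_{m+1}$, the definition of $\Lambda_{m+1}$ gives
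\begin{equation}\label{eq:asym}
\lim_{t\to+\infty}\big(c(t)(e)-A_{\mu_e}(t)\big)=c_{m+1}(e)-A_{\mu_e}(T),
\end{equation}
where $\mu_e$ is the slope of $x_e$. Consider a non-zero entry of $\rho$ from $e$ to $e'$. The basis is adapted to $E^+$, so $\mu_{e'}\le\mu_e$. If $x_{e'}\le x_e$, then the difference is at most its value for $c_m$. Otherwise $\mu_{e'}=\mu_e$, and by \eqref{eq:asym} the difference increases to its value for $c_{m+1}$. In both cases \eqref{eq:ne} holds. The interval $I_1$ is symmetric, so $c(t)\in\Nne(E)$ for all $t$.

Condition (H1) holds by construction, and (H2) and (H3) hold by Step~6. Thus $c$ is a harmonic path. Its asymptotic filtrations are the given ones by the choice of the first and last basis. Since $c_{m+1}$ induces $h^+_\mu+A_\mu(T)$ on $E^+_{[\mu]}$, equation \eqref{eq:asym} shows that its asymptotic norms at $+\infty$ are the $h^+_\mu$. In the same way, those at $-\infty$ are the $h^-_\mu$.
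\end{proof}

\end{document}
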